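\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}
\makeatletter\let\c@equation\c@subsection\makeatother

\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ta}{\mathcal{T}_{\ast}}
\newcommand{\hoT}{\operatorname{ho}\Ta}
\newcommand{\WG}{W\Gamma}
\newcommand{\vi}{v_{\mathrm{init}}}
\newcommand{\vf}{v_{\mathrm{fin}}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\hop}{\langle\!\langle\A\rangle\!\rangle}

\begin{document}

\title[Higher homotopy operations and rectification]
{Higher homotopy operations and rectification:\\ a short proof}
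\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Blanc and Markl
that a homotopy-commutative diagram indexed by a lattice can be rectified
exactly when its higher homotopy operation vanishes. We view the
$W$-construction as the corner $e\Lambda e$ of a category $\Lambda$ in
which a path joins the idempotent $e$ to the identity; rectification then
comes down to two one-line identities.
\end{abstract}
\maketitle

\section{Introduction}

Ever since the work of Toda \cite{T}, secondary and higher operations have
served to measure how far relations that hold up to homotopy are from
holding strictly. Blanc and Markl made this into a definition. To a diagram
$\A:\Gamma\to\hoT$, indexed by a suitable finite category, they attach a
set $\hop$ of homotopy classes. Their main theorem
\cite[Theorem 3.8]{BM} says that $\hop$ vanishes if and only if $\A$ is
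realized by a strictly commutative diagram.

Nearly all of the work in their proof is delegated to a theorem of Boardman
and Vogt on algebras over colored operads, which allows one to pass between
strict $\Gamma$-diagrams and diagrams over the resolution $\WG$. Our
purpose is to prove the theorem of Blanc and Markl directly from the
definitions.

The idea is to adjoin to $\Gamma$, at each object, an interval of
endomorphisms running from the identity to an idempotent $e$. The resulting
category $\Lambda$ contains $\Gamma$, and its corner $e\Lambda e$ is $\WG$.
For formal reasons, any diagram $B$ over the corner is the image of $e$ in
a diagram $Y$ over $\Lambda$. The arrows of $\Gamma$ act strictly on $Y$,
and the interval deforms $Y$ onto $B$. Thus no homotopy has to be
constructed: the one we need is already part of $\Lambda$.

This is carried out in Section \ref{scorner}, and the theorem is deduced in
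Section \ref{shho}. Section \ref{stoda}, which is not needed for the main
result, shows that the same proof covers operations such as Toda brackets,
where prescribed maps must be strictly null.

\subsection{Notation}\label{snot}
Spaces, subspaces, products and mapping spaces are taken in the compactly
generated category, and $I=[0,1]$. As in \cite{BM}, $\Ta$ is the category
of pointed connected spaces, and $\pi:\Ta\to\hoT$ sends a map to its
pointed homotopy class. We do not assume that spaces are well-pointed.

Beyond elementary point-set topology, the proof uses the exponential law
for mapping spaces and the homotopy extension property
\cite[Prop.\ 0.16]{H}, in this form: if $L$ is a subcomplex of a CW complex
$K$, and one of two homotopic maps $L\to M$ extends over $K$, then so does
the other.

\subsection{Other approaches to rectification}
The proof in \cite{BM} identifies the top mapping space of $\WG$ with a
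cone, and then quotes a variant of \cite[Theorem IV.4.37]{BV}, stated for
well-pointed spaces and categories without units. Rectification also
follows from the comparisons of strict and coherent diagrams due to Vogt
\cite{V}, Cordier and Porter \cite{CP}, Dwyer, Kan and Smith \cite{DKS},
and Berger and Moerdijk \cite{BeM}. These compare entire homotopy theories
or classifying spaces, which is more than is needed, or proved, here.

The most direct earlier method we know is the $M$-construction of
\cite[Ch.\ IV]{BV} and \cite{V}, which replaces each space by a homotopy
colimit (see \cite[\S 5]{S} for a later account). The new spaces are given
by generators and relations. The action, the retraction and the deformation
are each defined on representatives, and must each be checked against the
relations. Our spaces are the dual homotopy limits, and we claim no novelty
for them as spaces. The saving is in the proof: the action and the
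deformation are both given by composition in $\Lambda$, and what is left to
verify is the pair of identities \eqref{etwo}.

The ingredients have the following sources. The description of the
resolution as a corner is due, for differential graded operads, to Chuang
and Lazarev \cite[\S 2]{CL}, who use it to transfer a structure to a
retract. Our rule for merging adjacent labels is the usual unit relation
of the $W$-construction (cf.\ \cite{BeM}). Extending a module from a corner
is a standard instance of Kan extension \cite[Ch.\ 4]{K}. The formula
\eqref{etransfer} for the easy direction is also known; for group actions
it appears in \cite[\S 2.2]{W}. What we add is the use of the corner in the
direction opposite to transfer, namely to rectify. We have not seen this
argument elsewhere.

\section{The $W$-construction as a corner}\label{scorner}

We first recall the indexing categories of \cite[\S 2]{BM}, and then show
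how to pass from strict diagrams to $\WG$-diagrams and back.

\begin{defn}\label{dlat}
A \emph{lattice} is a finite category $\Gamma$ without identities, with
$\Gamma(v,v)=\emptyset$ for all $v$, having objects $\vi$ and $\vf$ such
that:
\begin{enumerate}
\item[(a)] there is exactly one arrow $\phi:\vi\to\vf$;
\item[(b)] there is at least one other object, and every other object $v$
admits arrows $\vi\to v\to\vf$.
\end{enumerate}
As there are no loops, no arrow ends at $\vi$ or starts at $\vf$.
\end{defn}

\begin{defn}\label{dw}
The topological category $\WG$, also without identities, has the objects
of $\Gamma$. A point of $\WG(u,v)$ is a \emph{word}
\[
w=f_0[t_1]f_1[t_2]\dotsb[t_n]f_n\qquad(n\geq0,\ t_j\in I),
\]
whose \emph{letters} $f_j$ are arrows of $\Gamma$ with composite
$\varepsilon(w):=f_0f_1\dotsb f_n:u\to v$. The $t_j$ are its
\emph{labels}. Words are subject to the relation
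\begin{equation}\label{erel}
\dotsb f[0]g\dotsb\;=\;\dotsb(fg)\dotsb,
\end{equation}
and $\WG(u,v)$ is topologized as a quotient of the disjoint union of the
cubes $I^n$, one for each chain $(f_0,\dotsc,f_n)$. Composition is
$w\circ w':=w[1]w'$. We regard arrows of $\Gamma$ as one-letter words.
\end{defn}

\subsection{Cells and scaling}\label{scell}
Relation \eqref{erel} attaches the cube of each chain, along its facets
$t_j=0$, to the cubes of shorter chains. So $\WG(u,v)$ is a finite CW
complex whose cells are the faces of these cubes.

For $s\in I$, let $s\cdot w$ be the word $w$ with every label multiplied by
$s$. This respects \eqref{erel}, is continuous in $(s,w)$, and gives a path
from $0\cdot w=\varepsilon(w)$ to $1\cdot w=w$. In particular,
\begin{equation}\label{escale}
B(w)\simeq B(\varepsilon(w))
\end{equation}
for every continuous functor $B:\WG\to\Ta$.

\begin{prop}\label{ptransfer}
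Let $F:\Gamma\to\Ta$ be a functor. Suppose given, for each $v$, maps
$i:X(v)\to F(v)$ and $p:F(v)\to X(v)$ in $\Ta$ with $ip\simeq\Id$. Then
there is a continuous functor $B:\WG\to\Ta$ with $B(v)=X(v)$ and
$B(f)=pF(f)i$ for each arrow $f$ of $\Gamma$.
\end{prop}

\begin{proof}
Choose pointed homotopies $H_t:F(v)\to F(v)$ with $H_0=\Id$ and $H_1=ip$,
and put
\begin{equation}\label{etransfer}
B(f_0[t_1]f_1\dotsb[t_n]f_n):=
p\,F(f_0)\,H_{t_1}\,F(f_1)\dotsb H_{t_n}\,F(f_n)\,i.
\end{equation}
This is continuous on each cube. It respects \eqref{erel} because
$H_0=\Id$, and it respects composition because $H_1=ip$.
\end{proof}

For the converse, we let words carry labels at their two ends as well.

\begin{defn}\label{dlambda}
The topological category $\Lambda$ has the objects of $\Gamma$, and
\[
\Lambda(v,v):=I,\qquad
\Lambda(u,v):=I\times\WG(u,v)\times I\quad(u\neq v).
\]
We write its morphisms as $[t]$ and $[s]w[t]$, respectively. To compose two
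of them, juxtapose them and merge the two labels that meet:
\[
[t][t']:=[\max(t,t')].
\]
This is well defined, since \eqref{erel} does not involve the end labels.
It is continuous, being so on each product of cubes, and associative
because $\max$ is. The identities are the morphisms $[0]$.

At each object we have the idempotent $e:=[1]$. Let $e\Lambda$ consist of
the morphisms whose leftmost label is $1$, and $e\Lambda e$ of those whose
leftmost and rightmost labels are both $1$. Two facts can be read off:
\begin{enumerate}
\item[(a)] The assignment $f\mapsto[0]f[0]$ is a functor
$\Gamma\to\Lambda$, by \eqref{erel}.
\item[(b)] The assignment $w\mapsto[1]w[1]$ preserves composition, and
exhibits $e\Lambda e$ as $\WG$ with the morphisms $e$ adjoined as
identities.
\end{enumerate}
\end{defn}

\begin{prop}\label{prect}
For every continuous functor $B:\WG\to\Ta$ there are a functor
$F:\Gamma\to\Ta$ and, for each $u$, pointed maps $i:B(u)\to F(u)$ and
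$p:F(u)\to B(u)$, such that $pi=\Id$, $ip\simeq\Id$, and $B(f)=pF(f)i$ for
each arrow $f$ of $\Gamma$.
\end{prop}

\begin{proof}
By \ref{dlambda}(b) we may regard $B$ as a functor on $e\Lambda e$, with
$B(e)=\Id$. Let
\[
Y(u)\subset\prod_v\Map\bigl(e\Lambda(u,v),B(v)\bigr)
\]
be the subspace of those $y$ which satisfy
\begin{equation}\label{eequiv}
y(a\lambda)=B(a)\,y(\lambda)
\end{equation}
for all $\lambda\in e\Lambda(u,v)$ and $a\in e\Lambda e(v,v')$. Its base
point is the $y$ all of whose values are base points. For
$\mu\in\Lambda(u,u')$, define pointed maps $Y(\mu):Y(u)\to Y(u')$,
$i:B(u)\to Y(u)$ and $p:Y(u)\to B(u)$ by
\[
(Y(\mu)y)(\lambda):=y(\lambda\mu),\qquad
(ix)(\lambda):=B(\lambda e)x,\qquad
py:=y(e).
\]
By associativity, $Y(\mu)y$ satisfies \eqref{eequiv} and $Y$ is a functor
on $\Lambda$. Since $B$ is a functor, $ix$ satisfies \eqref{eequiv}. The
exponential law shows that $i$, $p$ and $(\mu,y)\mapsto Y(\mu)y$ are
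continuous. Now
\[
(ipy)(\lambda)=B(\lambda e)\,y(e)=y(\lambda e)
\qquad\text{and}\qquad
pY(\mu)ix=(ix)(e\mu)=B(e\mu e)x,
\]
where the first computation uses \eqref{eequiv} and $ee=e$. That is,
\begin{equation}\label{etwo}
ip=Y(e)\qquad\text{and}\qquad p\,Y(\mu)\,i=B(e\mu e).
\end{equation}

By the first identity, $t\mapsto Y([t])$ is a pointed homotopy from $\Id$
to $ip$. The second, with $\mu=[0]$, gives $pi=\Id$. In particular $Y(u)$
is homotopy equivalent to $B(u)$, so it is connected. Put $F(u):=Y(u)$ and
$F(f):=Y([0]f[0])$. This is a functor by \ref{dlambda}(a), and the second
identity, with $\mu=[0]f[0]$, gives $pF(f)i=B(f)$.
\end{proof}

\begin{example}
Let $\Gamma$ be generated by $\vi\xrightarrow{g}v\xrightarrow{f}\vf$. Then
$F(\vf)=B(\vf)$, the space $F(v)$ is the mapping path space of $B(f)$, and
$F(f)$ evaluates a path at its free end $t=0$. A point $y$ of $F(\vi)$
consists of a point $x=y(e)$ of $B(\vi)$, a path $\omega(t)=y([1]g[t])$ in
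$B(v)$, and a square $\sigma(s,t)=y([1]f[s]g[t])$ in $B(\vf)$, with
\[
\omega(1)=B(g)x,\qquad \sigma(1,t)=B(f)\omega(t),\qquad
\sigma(s,1)=B(f[s]g)x.
\]
We have $F(g)y=(\omega(0),\sigma(-,0))$, and both $F(f)F(g)$ and $F(fg)$
send $y$ to $\sigma(0,0)$.
\end{example}

\section{Higher homotopy operations and rectification}\label{shho}

We next recall the operations themselves, from
\cite[Definitions 2.13, 3.1, 3.4 and 3.5]{BM}. Fix a lattice $\Gamma$ and a
functor $\A:\Gamma\to\hoT$, and let $M$ be the space of pointed maps
$\A(\vi)\to\A(\vf)$.

\begin{defn}
A \emph{rectification} of $\A$ is a functor $F:\Gamma\to\Ta$ for which
there is a natural isomorphism $\A\cong\pi F$.
\end{defn}

\begin{defn}
Put $\PP:=\WG(\vi,\vf)$. Its \emph{basis} $b\PP$ is the set of composites
$w\circ w'$ in $\PP$. This is the union of the facets $t_j=1$, so it is a
subcomplex, and it is nonempty by \ref{dlat}(b). Replacing $\PP$ by $b\PP$,
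and keeping all other mapping spaces, gives a subcategory $b\WG$ of $\WG$.
\end{defn}

\begin{defn}
\emph{Complete data} for $\A$ are a continuous functor $C:b\WG\to\Ta$ with
$\pi C=\A\varepsilon$ on $b\WG$. The \emph{higher homotopy operation}
$\hop$ is the set, possibly empty, of the free homotopy classes of the maps
$C|_{b\PP}:b\PP\to M$, as $C$ ranges over all complete data. By adjunction
it is a subset of $[\A(\vi)\wedge b\PP_+,\A(\vf)]$. It \emph{vanishes} if
one of the maps $C|_{b\PP}$ is homotopic to a constant map.
\end{defn}

\begin{thm}[Blanc--Markl]\label{tmain}
A functor $\A:\Gamma\to\hoT$ on a lattice has a rectification if and only
if $\hop$ vanishes (and so, in particular, is nonempty).
\end{thm}

\begin{proof}
Let $F$ be a rectification. Choose maps $i:\A(v)\to F(v)$ and
$p:F(v)\to\A(v)$ representing a natural isomorphism $\A\cong\pi F$ and its
inverse. Proposition \ref{ptransfer} gives a continuous functor $B$ with
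$\pi B(f)=\pi(pF(f)i)=\A(f)$ for each arrow $f$. By \eqref{escale}, $B$
restricts to complete data. The maps $w\mapsto B(s\cdot w)$ form a homotopy
from the constant map with value $B(\phi)$ to $B|_{b\PP}$. Hence $\hop$
vanishes.

Conversely, let $C$ be complete data with $C|_{b\PP}$ homotopic to a
constant map. Constant maps extend over $\PP$, so $C|_{b\PP}$ does too
(\S\ref{snot}). Let $B$ be such an extension on $\PP$, and let it agree
with $C$ elsewhere. If $w$ and $w'$ are composable, neither lies in $\PP$,
since no arrow ends at $\vi$ or starts at $\vf$. Thus $w$, $w'$ and
$w\circ w'$ all lie in $b\WG$, and $B$ is a continuous functor on $\WG$.

We have $\pi B(f)=\A(f)$ for each arrow $f$: for $f\neq\phi$ this holds by
assumption, and for $f=\phi$ it follows from \eqref{escale}, applied to any
$w\in b\PP$. Take $F$, $i$ and $p$ from Proposition \ref{prect}. Each $i$
is a pointed homotopy equivalence, and
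\[
F(f)\,i\simeq ip\,F(f)\,i=i\,B(f).
\]
So the classes $\pi(i)$ form a natural isomorphism $\A\cong\pi F$.
\end{proof}

\begin{remark}
The theorem carries over to two other common conventions.

(a) If the spaces $\A(v)$ are well-pointed, the rectification can be made
well-pointed by attaching a whisker at each base point. Indeed, this
functor $X\mapsto X'$ preserves pointed homotopies. The natural collapse
$X'\to X$ is a pointed homotopy equivalence for well-pointed $X$, and
therefore for any $X$ of the same pointed homotopy type, such as $F(v)$.

(b) If the spaces $\A(v)$ are pointed CW complexes, one may take $\hoT$ to
be the localization at the weak equivalences. If $F$ is a rectification in
that sense, then $|\operatorname{Sing}F|$ is one in ours.
\end{remark}

\section{Toda brackets}\label{stoda}

In the classical examples certain maps are required to be strictly null
(see \cite[\S 3.10]{BM} and \cite[\S 3]{BJT}). We now check that the proof
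respects such a requirement.

\begin{defn}
Let $J$ be a nonempty set of arrows of $\Gamma$, closed under composition
on either side with arbitrary arrows; thus $\phi\in J$. A morphism of $\WG$
or of $\Lambda$ is \emph{null} if it can be written with a letter in $J$.
Any composite with a null factor is null. The null words in $\PP$ form a
subcomplex $N$, which is preserved by scaling.

Complete data $C$ are \emph{pointed} if $C(w)=\ast$ for all null $w$ in
$b\WG$. The \emph{pointed operation} $\hop_J$ is the set of homotopy
classes, relative to $b\PP\cap N$, of the maps $C|_{b\PP}$ for pointed $C$.
It \emph{vanishes} if it contains the class of the constant map with value
$\ast\in M$.
\end{defn}

\begin{thm}\label{tpointed}
The operation $\hop_J$ vanishes if and only if $\A$ has a rectification $F$
with $F(f)=\ast$ for all $f\in J$.
\end{thm}

\begin{proof}
We follow the proof of Theorem \ref{tmain}. Given such an $F$, formula
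\eqref{etransfer} sends null words to $\ast$. So the complete data are
pointed, and the homotopy $B(s\cdot w)$ starts at $B(\phi)=\ast$ and is
stationary on $b\PP\cap N$.

Conversely, suppose that pointed complete data $C$ represent the constant
class. Extend $C|_{b\PP}$ and its nullhomotopy by $\ast$ over $N$, and
apply \S\ref{snot} to the pair $(\PP,b\PP\cup N)$. The resulting functor
$B$ sends all null words to $\ast$. In the proof of Proposition
\ref{prect}, replace $Y(u)$ by the subspace of those $y$ with
$y(\lambda)=\ast$ for all null $\lambda$. If $\lambda$ is null, so are
$\lambda\mu$ and $\lambda e$. Hence the maps $Y(\mu)$ preserve these
subspaces and $i$ lands in them, and the rest of the argument is unchanged.
For $f\in J$, every composite with $[0]f[0]$ is null, so $F(f)=\ast$.
\end{proof}

\begin{example}
Let $\Gamma$ be generated by
$\vi\xrightarrow{h}u\xrightarrow{g}v\xrightarrow{f}\vf$, let
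$J=\{fg,gh,fgh\}$, and suppose that $\A(fg)$ and $\A(gh)$ are the null
classes. Then $\PP$ is the square of words $f[s]g[t]h$. The subcomplex $N$
consists of the sides $s=0$ and $t=0$, and $b\PP$ of the other two sides,
so $b\PP/(b\PP\cap N)$ is a circle.

Pointed complete data are representatives $\alpha,\beta,\gamma$ of
$\A(f),\A(g),\A(h)$, together with nullhomotopies of $\alpha\beta$ and
$\beta\gamma$. The two resulting nullhomotopies of $\alpha\beta\gamma$ make
up the circle, so $\hop_J$ is the Toda bracket
$\langle\alpha,\beta,\gamma\rangle\subset[\Sigma\A(\vi),\A(\vf)]$. Theorem
\ref{tpointed} recovers the familiar fact that this bracket contains zero
exactly when the sequence can be realized, up to homotopy equivalence, with
both consecutive composites strictly null.
\end{example}

\begin{thebibliography}{DKS}

\bibitem[BeM]{BeM}
C.~Berger \& I.~Moerdijk,
``Resolution of coloured operads and rectification of homotopy algebras'',
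\textit{Contemp.\ Math.} \textbf{431} (2007), pp.\ 31--58;
arXiv:math/0512576.

\bibitem[BJT]{BJT}
D.~Blanc, M.W.~Johnson \& J.M.~Turner,
``Higher homotopy operations and cohomology'',
\textit{J.\ $K$-Theory} \textbf{5} (2010), pp.\ 167--200; arXiv:0906.0012.

\bibitem[BM]{BM}
D.~Blanc \& M.~Markl,
``Higher homotopy operations'',
\textit{Math.\ Z.} \textbf{245} (2003), pp.\ 1--29;
arXiv:math/0207082 (whose numbering we follow).

\bibitem[BV]{BV}
J.M.~Boardman \& R.M.~Vogt,
\textit{Homotopy Invariant Algebraic Structures on Topological Spaces},
Lec.\ Notes Math.\ \textbf{347}, Springer, Berlin--New York, 1973.

\bibitem[CL]{CL}
J.~Chuang \& A.~Lazarev,
``Feynman diagrams and minimal models for operadic algebras'',
\textit{J.\ Lond.\ Math.\ Soc.\ (2)} \textbf{81} (2010), pp.\ 317--337;
arXiv:0802.3507.

\bibitem[CP]{CP}
J.-M.~Cordier \& T.~Porter,
``Vogt's theorem on categories of homotopy coherent diagrams'',
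\textit{Math.\ Proc.\ Camb.\ Phil.\ Soc.} \textbf{100} (1986), pp.\ 65--90.

\bibitem[DKS]{DKS}
W.G.~Dwyer, D.M.~Kan \& J.H.~Smith,
``Homotopy commutative diagrams and their realizations'',
\textit{J.\ Pure Appl.\ Alg.} \textbf{57} (1989), pp.\ 5--24.

\bibitem[H]{H}
A.~Hatcher,
\textit{Algebraic Topology}, Cambridge U.\ Press, Cambridge, 2002.

\bibitem[K]{K}
G.M.~Kelly,
\textit{Basic Concepts of Enriched Category Theory},
Lond.\ Math.\ Soc.\ Lec.\ Note Ser.\ \textbf{64},
Cambridge U.\ Press, Cambridge, 1982.

\bibitem[S]{S}
W.~Steimle,
``Homotopy coherent diagrams and approximate fibrations'',
arXiv:1107.5213.

\bibitem[T]{T}
H.~Toda,
\textit{Composition Methods in Homotopy Groups of Spheres},
Ann.\ Math.\ Studies \textbf{49}, Princeton U.\ Press, Princeton, 1962.

\bibitem[V]{V}
R.M.~Vogt,
``Homotopy limits and colimits'',
\textit{Math.\ Z.} \textbf{134} (1973), pp.\ 11--52.

\bibitem[W]{W}
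C.~Wegner,
``The Farrell--Jones conjecture for virtually solvable groups'',
\textit{J.\ Topol.} \textbf{8} (2015), pp.\ 975--1016; arXiv:1308.2432.

\end{thebibliography}
\end{document}
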